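\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Olsen's lifting theorem fails for Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a uniformly convex Banach space and an operator on it whose square is compact, although none of its compact perturbations is algebraic. Thus Olsen's theorem on polynomially compact operators does not extend from Hilbert spaces to Banach spaces. The obstruction is a bounded trace which vanishes on all compact operators and all nilpotent operators. The same construction gives a Fredholm essential complex with three terms which is not a compact perturbation of a complex.
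\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operator $T$ on a Banach space is \emph{polynomially compact} if $p(T)$ is compact for some non-zero polynomial $p$, and \emph{algebraic} if $p(T)=0$ for some such $p$. The sum of an algebraic operator and a compact operator is polynomially compact. The converse is a lifting problem: it asks whether a polynomial equation which holds in the Calkin algebra can be made to hold exactly. The main positive results on this problem and its close relatives are as follows.
\begin{itemize}
\item[(i)] On a Hilbert space, if $p(T)$ is compact and $p$ is non-constant, then $p(T+K)=0$ for some compact $K$. This is Olsen's theorem \cite{O} of 1971.
\item[(ii)] Nilpotent elements lift, with the same order, from any quotient of a $C^*$-algebra \cite{AP}, \cite{OP}.
\item[(iii)] On any Banach space, a polynomially compact operator is a finite direct sum of translates of power compact operators \cite{G}. Thus the essential case is $p(z)=z^m$.
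\item[(iv)] Every Riesz operator, and in particular every power compact operator, is the sum of a quasinilpotent operator and a compact one when the space is a Hilbert space \cite{W}, or $c_0$, or $\ell_p$ with $1\le p<\infty$ \cite{DH}.
\item[(v)] A Fredholm essential complex of Hilbert spaces is a compact perturbation of a complex \cite{T}. Here \emph{essential} means that compositions of consecutive differentials are only required to be compact.
\end{itemize}
The problem of extending (i) beyond Hilbert spaces was studied by Barnes \cite{B}, and essential complexes of Banach spaces are treated in \cite{AV}, \cite{EP}. To our knowledge, it has remained open whether (i) and (v) hold for all Banach spaces. We show that both fail. Our main result (Theorem~\ref{ThmMain}) is the following.

\begin{introthm}
Let $(\gamma_m)$ be a sequence of positive numbers tending to $0$. There exist a Banach space $X$, an operator $T\in\B(X)$ and a linear functional $\vp$ on $\B(X)$ with the following properties.
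\begin{enumerate}
\item $X$ is an $\ell_2$-sum of finite-dimensional spaces. It is uniformly convex, and has type $2$ and cotype $u$ for every $u>2$. Moreover $\|T\|\le1$, and $T^2$ is compact.
\item $\vp$ is a trace of norm at most $3$. It vanishes on all compact operators and all nilpotent operators, while $\vp(T)=1$.
\item For every compact $K$, we have $\|(T+K)^m\|^{1/m}\ge\gamma_m$ for all large $m$.
\end{enumerate}
\end{introthm}

It follows that no compact perturbation of $T$ satisfies any polynomial equation at all (Corollary~\ref{CorMain}).

Let us describe the idea. The $n$-th summand of $X$ consists of the values at two nearby points $\pm\eta_n$ of analytic functions with values in a scale of $\ell_p$-spaces, and $T$ acts as multiplication by the variable. The two eigenspaces of $T$ in this summand are $\ell_p$-spaces with slightly different exponents. They are so close to each other that the compressions of any operator to them have normalized traces differing by $O(\eta_n)$. The resulting difference quotient defines $\vp$. On the other hand, in high dimension these eigenspaces are so different as Banach spaces that each compression is almost multiplicative. This forces $\vp$ to vanish on nilpotent operators.

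Several ingredients come from earlier work. The function spaces are those of complex interpolation \cite{CCRSW}. When the two points merge, one obtains the derived spaces of Rochberg and Weiss \cite{RW}, whose prototype is the Kalton--Peck space \cite{KP}. The closeness of neighbouring spaces in an interpolation scale is studied in \cite{KO}. Sums of $\ell_p$-spaces with varying exponents and rapidly growing dimensions go back at least to Figiel \cite{F}, and obstructions in $\B(X)$ were built from finite-dimensional summands by Szarek \cite{S} and Mankiewicz \cite{M}.

Section~\ref{SecReview} collects elementary estimates for traces. In Section~\ref{SecMain} we construct $X$, $T$ and $\vp$, and prove the theorem. Section~\ref{SecKnown} returns to the list above. There we determine the polynomials for which (i) holds on all Banach spaces, and disprove the Banach space version of (v). We do not settle whether (iv) holds on all Banach spaces.

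\medskip
All spaces are complex, and all operators are bounded. We write $\B(X)$ for the algebra of operators on $X$. A \emph{trace} is a linear functional $\vp$ with $\vp(AB)=\vp(BA)$. The exponent conjugate to $t$ is denoted by $t^*$, the unit vectors of $\CC^N$ by $e_i$, and we put $\langle x,y\rangle=\sum_i x_iy_i$. For an $N\times N$ matrix $M$, we use the \emph{normalized} trace and Hilbert--Schmidt norm
\[ \tau(M)=\frac1N\tr M,\qquad \|M\|_{\HS}=\Big(\frac1N\sum_{i,j}|M_{ij}|^2\Big)^{1/2}. \]

\section{Review on convexity and traces}\label{SecReview}

\begin{dfn}
Let $2\le u<\infty$. A normed space \emph{satisfies $(\mathrm{C}_u)$} if
\[ \big(\|x\|^u+\|y\|^u\big)^{2/u}\le\frac{\|x+y\|^2+\|x-y\|^2}{2} \]
holds for all its elements $x,y$.
\end{dfn}

\begin{lem}\label{LemConvex}
Let $2\le u<\infty$.
\begin{enumerate}
\item $\ell_t^N$ satisfies $(\mathrm{C}_u)$ whenever $2\le t\le u$.
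\item $(\mathrm{C}_u)$ passes to subspaces, quotients and $\ell_2$-sums. It also passes to spaces of functions normed by $\|f\|^2=\int\|f(\omega)\|_\omega^2\,d\omega$, if each norm $\|\cdot\|_\omega$ satisfies it.
\item If $Y$ satisfies $(\mathrm{C}_u)$, then for $y_1,\dots,y_N\in Y$ we have
\[ \Big(\sum_i\|y_i\|^u\Big)^{1/u}\le\Big(\operatorname*{Ave}_{\pm}\Big\|\sum_i\pm y_i\Big\|^2\Big)^{1/2}. \]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Clarkson's inequality \cite{C} states that
\[ \|a+b\|_t^t+\|a-b\|_t^t\le2\big(\|a\|_t^{t^*}+\|b\|_t^{t^*}\big)^{t-1}\qquad(t\ge2). \]
For $a=x+y$ and $b=x-y$, it gives
\[ \big(\|x\|_t^t+\|y\|_t^t\big)^{1/t}\le\Big(\frac{\|x+y\|_t^{t^*}+\|x-y\|_t^{t^*}}{2}\Big)^{1/t^*}. \]
This implies $(\mathrm{C}_u)$, since $t\le u$ and $t^*\le2$.

(2) The case of subspaces is clear. For elements $x,y$ of a quotient, take lifts $a,b$ of $x+y,x-y$ of almost minimal norm, and apply $(\mathrm{C}_u)$ to $(a+b)/2$ and $(a-b)/2$. For sums and integrals, apply the triangle inequality of $\ell^2_{u/2}$ to the integral of the vector $(\|x(\omega)\|_\omega^2,\|y(\omega)\|_\omega^2)$.

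(3) Let $r_i$ be independent random signs. Apply $(\mathrm{C}_u)$ in $L_2(Y)$ to $x=\sum_{i<N}r_iy_i$ and $y=r_Ny_N$. As $\|x+y\|=\|x-y\|$, we get $\|x\|^u+\|y_N\|^u\le\|x+y\|^u$. The assertion follows by induction on $N$.
\end{proof}

\begin{lem}\label{LemFactor}
Suppose that $Y$ satisfies $(\mathrm{C}_u)$. For any operators $U\colon\ell_t^N\to Y$ and $V\colon Y\to\ell_t^N$, we have
\[ |\tau(VU)|\le N^{1/t-1/u}\|U\|\|V\|. \]
\end{lem}
\begin{proof}
Lemma~\ref{LemConvex} (3) gives $(\sum_i\|Ue_i\|^u)^{1/u}\le N^{1/t}\|U\|$. By H\"older's inequality,
\[ |\tr(VU)|\le\|V\|\sum_i\|Ue_i\|\le N^{1-1/u}N^{1/t}\|U\|\|V\|. \qedhere \]
\end{proof}

The next lemma turns estimates for traces into estimates for eigenvalues. For $2<t<\infty$, put
\[ \theta(t)=\frac{2-t^*}{t+1-t^*}\in(0,1). \]

\begin{lem}\label{LemHS}
Let $2<t<\infty$ and $M\in\B(\ell_t^N)$.
\begin{enumerate}
\item $|\tau(M)|^m\le\|M^m\|_{\HS}$ for every $m\ge1$.
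\item $\|M\|_{\HS}\le\|M\|$.
\item Suppose that $\|M\|\le1$, and that $|\tau(LM)|\le\delta$ for every $L\in\B(\ell_t^N)$ with $\|L\|\le1$. Then $\|M\|_{\HS}\le\delta^{\theta(t)/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $M$. By Jensen's inequality and unitary triangularization,
$|\tau(M)|^{2m}\le N^{-1}\sum_i|\lambda_i^m|^2\le\|M^m\|_{\HS}^2$.

(2) Every row of $M$ has $\ell_{t^*}$-norm at most $\|M\|$. Since $t^*<2$, the same bound holds for its $\ell_2$-norm.

(3) The columns and rows of $M$ satisfy
\[ \sum_i|M_{ij}|^t\le1,\qquad \sum_j|M_{ij}|^t\le\sum_j|M_{ij}|^{t^*}\le1. \]
Define $L$ by $L_{ji}=\overline{M_{ij}}\,|M_{ij}|^{t-1}$. Then $|L_{ji}|=|M_{ij}|^t$, so $L$ is a contraction on $\ell_1^N$ and on $\ell_\infty^N$. By the Riesz--Thorin theorem it is a contraction on $\ell_t^N$. Hence
\[ \frac1N\sum_{i,j}|M_{ij}|^{t+1}=\tau(LM)\le\delta. \]
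We also have $N^{-1}\sum_{i,j}|M_{ij}|^{t^*}\le1$. Since $2=\theta(t)(t+1)+(1-\theta(t))t^*$, H\"older's inequality yields $\|M\|_{\HS}^2\le\delta^{\theta(t)}$.
\end{proof}

\section{The counterexample}\label{SecMain}

\subsection{Statement of the main theorem}

Our first goal is the following.

\begin{cor}\label{CorMain}
There exist a separable uniformly convex Banach space $X$ and $T\in\B(X)$ such that $T^2$ is compact, but $T+K$ is not algebraic for any compact $K$.
\end{cor}

We obtain it from a more precise statement.

\begin{thm}\label{ThmMain}
Let $(\gamma_m)$ be a sequence of positive numbers tending to $0$. There exist a Banach space $X$, an operator $T\in\B(X)$ and a linear functional $\vp$ on $\B(X)$ with the following properties.
\begin{enumerate}
\item $X$ is an $\ell_2$-sum of finite-dimensional spaces. It is uniformly convex, and has type $2$ and cotype $u$ for every $u>2$. Moreover $\|T\|\le1$, and $T^2$ is compact.
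\item $\vp$ is a trace of norm at most $3$. It vanishes on all compact operators and all nilpotent operators, while $\vp(T)=1$.
\item For every compact $K$, we have $\|(T+K)^m\|^{1/m}\ge\gamma_m$ for all large $m$.
\end{enumerate}
\end{thm}

In particular, $T$ has distance at least $1/3$ from the linear span of the compact and the nilpotent operators.

\begin{proof}[Proof of Corollary~\ref{CorMain} from Theorem~\ref{ThmMain}]
Suppose that $A=T+K$ is algebraic, where $K$ is compact. Then $A^kq(A)=0$ for some $k\ge1$ and some polynomial $q$ with $q(0)\ne0$, and $X=\ker A^k\oplus\ker q(A)$. On the second summand $A$ is invertible and $A^2$ is compact, so this summand is finite-dimensional. Thus $A$ is the sum of a nilpotent operator and an operator of finite rank. This gives $\vp(T)=\vp(A)=0$, a contradiction.
\end{proof}

For the rest of the article, we fix the following parameters. For $n\ge1$, put
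\[ \eta_n=4^{-n},\qquad b_n=2^{-n-3},\qquad a_n=\tfrac12-3b_n,\qquad \alpha_n(z)=a_n+b_nz. \]
For $|z|\le1$, define an exponent $t_n(z)$ by $1/t_n(z)=\re\alpha_n(z)$. Then
\begin{equation}\label{EqRange}
\frac12-2^{-n-1}\le\frac1{t_n(z)}\le\frac12-2^{-n-2}=a_n+b_n.
\end{equation}
In particular $2<t_n(z)\le4$. Choose positive integers $m_1<m_2<\cdots$ such that
\begin{equation}\label{EqGamma}
\gamma_m\le\eta_{n+1}^2/4\qquad\text{for all } m>m_n.
\end{equation}
Finally, choose dimensions $N_1,N_2,\dots$ recursively, subject to the following.

\begin{cond}\label{CondN}
Put $d_n=2\sum_{j<n}N_j$ and $\ep_n=d_n/N_n+3\eta_n^{-1}N_n^{-2b_n\eta_n}$.
\begin{itemize}
\item[(N1)] $N_n$ is a perfect square, and $N_n^{b_n\eta_n}\ge6$.
\item[(N2)] $\ep_n\le\eta_n^3$.
\item[(N3)] $2(2/\eta_n)^m(m\ep_n)^{\theta(t)/2}\le\eta_n^{2m}$ for $1\le m\le m_n$ and $t=t_n(\pm\eta_n)$.
\end{itemize}
\end{cond}

This is possible, because $\ep_n\to0$ as $N_n\to\infty$ when $N_1,\dots,N_{n-1}$ are fixed. In arguments concerning a single $n$, we omit the subscript from $\eta_n,a_n,b_n,\alpha_n,t_n,N_n$.

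\subsection{Construction of $X$ and $T$}

\begin{dfn}
Let $\F_n$ be the space of entire functions $f\colon\CC\to\CC^N$, normed by
\[ \|f\|^2=\frac1{2\pi}\int_0^{2\pi}\|f(e^{is})\|_{t(e^{is})}^2\,ds. \]
We call an entire function $g\colon\CC\to\CC^N$ a \emph{test function} if $\|g(z)\|_{t(z)^*}\le1$ whenever $|z|=1$.
\end{dfn}

The following estimates are standard in interpolation theory. We include their short proof.

\begin{lem}\label{LemInterp}
Let $w=\pm\eta$.
\begin{enumerate}
\item For every $x\in\CC^N$, there is $f\in\F_n$ with $f(w)=x$ and $\|f\|=\|x\|_{t(w)}$.
\item $\|f(w)\|_{t(w)}\le2\|f\|$ for every $f\in\F_n$.
\item For every $f\in\F_n$ and every test function $g$, we have
\[ |\langle f(\eta),g(\eta)\rangle-\langle f(-\eta),g(-\eta)\rangle|\le3\eta\|f\|. \]
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume $\|x\|_{t(w)}=1$. Put $f(z)_i=\sgn(x_i)|x_i|^{\alpha(z)/\alpha(w)}$, where $\sgn(x_i)=x_i/|x_i|$, and $f(z)_i=0$ if $x_i=0$. Since $\alpha(w)=1/t(w)$ is real, we have $|f(z)_i|^{t(z)}=|x_i|^{t(w)}$ on the unit circle. Hence $\|f\|=1$.

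(2), (3) For a test function $g$, the function $h=\langle f,g\rangle$ is entire, and the mean of $|h|$ over the unit circle is at most $\|f\|$. Cauchy's formula gives
\[ |h(w)|\le\frac{\|f\|}{1-\eta},\qquad
|h(\eta)-h(-\eta)|=\Big|\frac1{2\pi i}\oint_{|z|=1}\frac{2\eta\,h(z)}{z^2-\eta^2}\,dz\Big|\le\frac{2\eta\|f\|}{1-\eta^2}. \]
As $\eta\le1/4$, the second inequality proves (3). The construction in (1), with $1-\alpha$ in place of $\alpha$, shows that every unit vector of $\ell_{t(w)^*}^N$ is the value at $w$ of a test function. Thus the first inequality proves (2).
\end{proof}

\begin{dfn}\label{DefX}
Write $[f]=(f(\eta),f(-\eta))$ for $f\in\F_n$. Let $X_n$ be $\CC^N\times\CC^N$ with the quotient norm
\[ \|\xi\|=\inf\{\|f\|\mid f\in\F_n,\ [f]=\xi\}. \]
This is a norm by Lemma~\ref{LemInterp} (2). Define $T_n\in\B(X_n)$ by $T_n(x,y)=(\eta x,-\eta y)$, and put
\[ X=\Big(\bigoplus_{n\ge1}X_n\Big)_{\ell_2},\qquad T=\bigoplus_{n\ge1}T_n. \]
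\end{dfn}

Since $T_n[f]=[zf]$ and $\|zf\|=\|f\|$, we have $\|T\|\le1$. We denote the coordinate projections of $X$ onto $X_n$, onto the earlier summands and onto the later summands by $\Pi_n$, $\Pi_{<n}$ and $\Pi_{>n}$, respectively.

\begin{rem}\label{RemTail}
By \eqref{EqRange} and Lemma~\ref{LemConvex}, the space $X$ satisfies $(\mathrm{C}_4)$. For the same reason, $\Pi_{>n}X$ satisfies $(\mathrm{C}_u)$ with $1/u=a_n+b_n$.
\end{rem}

\subsection{Construction of $\vp$}

Put $E_n^\pm=\ell^N_{t(\pm\eta)}$. Define $J_n^\pm\colon E_n^\pm\to X_n$ and $P_n^\pm\colon X_n\to E_n^\pm$ by
\[ J_n^+x=(x,0),\quad J_n^-y=(0,y),\quad P_n^+(x,y)=x,\quad P_n^-(x,y)=y. \]
We regard $J_n^\pm$ as operators into $X$, and extend $P_n^\pm$ to $X$ by zero on the other summands. Then
\begin{equation}\label{EqPJ}
\|P_n^\pm\|\le2,\qquad\|J_n^\pm\|\le1/\eta,\qquad J_n^+P_n^++J_n^-P_n^-=\Pi_n.
\end{equation}
The first estimate is Lemma~\ref{LemInterp} (2). For the second, multiply the function given by Lemma~\ref{LemInterp} (1) by $(\eta\pm z)/(2\eta)$.

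\begin{dfn}
For $A\in\B(X)$, put
\[ \vp_n(A)=\frac{\tau(P_n^+AJ_n^+)-\tau(P_n^-AJ_n^-)}{2\eta_n}. \]
\end{dfn}

Clearly $\vp_n(T)=1$. In spite of the small denominator, these functionals are uniformly bounded.

\begin{prop}\label{PropBounded}
$|\vp_n(A)|\le3\|\Pi_nA\Pi_n\|$ for every $A\in\B(X)$.
\end{prop}
\begin{proof}
We may assume that $A\in\B(X_n)$ and $\|A\|\le1$. Write $A_{+-}=P_n^+AJ_n^-$, and similarly for the other three entries of $A$. For $\rho>0$, put
\[ H(\rho)=\tau(A_{++})-\tau(A_{--})+\rho\,\tau(A_{+-})-\rho^{-1}\tau(A_{-+}). \]
We claim that
\begin{equation}\label{EqH}
|H(k^{2b\eta})|\le3\eta\qquad(k=1,\dots,N).
\end{equation}

Let $v\in\{0,1,-1\}^N$ have exactly $k$ non-zero coordinates. Then $f(z)=k^{-\alpha(z)}v$ has norm $1$ in $\F_n$, and $g(z)=k^{\alpha(z)-1}v$ is a test function. The element $(x,y)=A[f]$ has norm at most $1$, so Lemma~\ref{LemInterp} (3) gives
\[ |\langle x,g(\eta)\rangle-\langle y,g(-\eta)\rangle|\le3\eta. \]
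With $\rho=k^{\alpha(\eta)-\alpha(-\eta)}=k^{2b\eta}$, this reads
\[ \frac1k\,\big|\big\langle(A_{++}-A_{--}+\rho A_{+-}-\rho^{-1}A_{-+})v,\,v\big\rangle\big|\le3\eta. \]
The average of $v_iv_j$ over all such $v$ is $k/N$ if $i=j$, and $0$ otherwise. Averaging therefore proves \eqref{EqH}.

Now put $\rho=N^{b\eta}$ and $\sigma=\rho+\rho^{-1}$. By (N1) we have $\sigma\ge6$, and \eqref{EqH} applies to $k=1,\sqrt N,N$. It bounds each of $|H(1)|,|H(\rho)|,|H(\rho^2)|$ by $3\eta$. The off-diagonal terms cancel in the combination
\[ \sigma H(\rho)-H(1)-H(\rho^2)=(\sigma-2)\big(\tau(A_{++})-\tau(A_{--})\big). \]
Hence $|\tau(A_{++})-\tau(A_{--})|\le3\eta(\sigma+2)/(\sigma-2)\le6\eta$.
\end{proof}

\begin{dfn}
Fix a free ultrafilter $\mathcal U$ on the positive integers, and put $\vp(A)=\lim_{\mathcal U}\vp_n(A)$ for $A\in\B(X)$.
\end{dfn}

\subsection{Proof of the main theorem}

We first show that an operator on $E_n^\pm$ has very small trace if it factors through the complementary part of $X$.

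\begin{lem}\label{LemRest}
Let $(E,J,P)$ be either $(E_n^+,J_n^+,P_n^+)$ or $(E_n^-,J_n^-,P_n^-)$, and put $R=\id_X-JP$. For any operators $U\colon E\to X$ and $V\colon X\to E$, we have
\[ |\tau(VRU)|\le\ep_n\|U\|\|V\|. \]
\end{lem}
\begin{proof}
Assume $\|U\|,\|V\|\le1$, and let $(E',J',P')$ be the triple with the opposite sign. We estimate the three terms of $R=\Pi_{<n}+\Pi_{>n}+J'P'$ separately.

The operator $V\Pi_{<n}U$ is a contraction of rank at most $d_n$. Hence its normalized trace has modulus at most $d_n/N$.

By Remark~\ref{RemTail} and Lemma~\ref{LemFactor},
\[ |\tau(V\Pi_{>n}U)|\le N^{(a+b\eta)-(a+b)}\le N^{-2b\eta}, \]
where we used $\eta\le1/4$.

Finally, $E$ and $E'$ have the same dimension, so
\[ \tau\big((VJ')(P'U)\big)=\tau\big((P'U)(VJ')\big). \]
One of these two products is an operator on $E_n^-$ factored through $E_n^+$. The latter space satisfies $(\mathrm{C}_u)$ for $u=t(\eta)$, and $1/t(-\eta)-1/t(\eta)=-2b\eta$. By Lemma~\ref{LemFactor} and \eqref{EqPJ}, this trace has modulus at most $2\eta^{-1}N^{-2b\eta}$.

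The sum of the three bounds is at most $\ep_n$.
\end{proof}

\begin{prop}\label{PropPower}
For every $A\in\B(X)$ and $1\le m\le m_n$, we have
\[ |\vp_n(A)|\le\eta_n\|A\|+2\eta_n^{-2}\|A^m\|^{1/m}. \]
\end{prop}
\begin{proof}
By homogeneity, we may assume $\|A\|=1$. Let $E=\ell_t^N$, $J$, $P$ and $R$ be as in Lemma~\ref{LemRest}. Put $c=2/\eta$ and $A_j=PA^jJ$. By \eqref{EqPJ}, we have $\|A_j\|\le c\|A^j\|\le c$.

Inserting $\id_X=JP+R$ gives $A_{j+1}=A_jA_1+PA^jRAJ$. By induction,
\[ D:=A_m-A_1^m=\sum_{j=1}^{m-1}PA^j\,R\,AJA_1^{m-1-j}. \]
Let $L$ be a contraction on $E$. We apply Lemma~\ref{LemRest} to $V=LPA^j$ and $U=AJA_1^{m-1-j}$, which satisfy $\|U\|\|V\|\le c^m$. Summing over $j$, we obtain
\[ |\tau(LD)|\le mc^m\ep_n. \]
Also $\|D\|\le2c^m$. Thus Lemma~\ref{LemHS} (3), applied to $D/(2c^m)$, and (N3) give
\[ \|D\|_{\HS}\le2c^m(m\ep_n)^{\theta(t)/2}\le\eta^{2m}. \]
By Lemma~\ref{LemHS} (1) and (2),
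\[ |\tau(A_1)|^m\le\|A_1^m\|_{\HS}\le\|D\|_{\HS}+\|A_m\|\le\eta^{2m}+c\|A^m\|. \]
Taking $m$-th roots and using $c^{1/m}\le c$, we get
\[ |\tau(PAJ)|\le\eta^2+2\eta^{-1}\|A^m\|^{1/m}. \]
This holds for both choices of sign, and the assertion follows from the definition of $\vp_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain} {\rm (1)}]
We have already seen that $\|T\|\le1$. The operator $T^2=\bigoplus_n\eta_n^2\,\id_{X_n}$ is compact, since each $X_n$ is finite-dimensional and $\eta_n\to0$.

By $(\mathrm{C}_4)$, any $x,y$ in the unit ball of $X$ satisfy
\[ \|(x+y)/2\|^4+\|(x-y)/2\|^4\le1, \]
so $X$ is uniformly convex. For each $u>2$, Remark~\ref{RemTail} gives a subspace of finite codimension satisfying $(\mathrm{C}_u)$. Hence $X$ has cotype $u$ by Lemma~\ref{LemConvex} (3).

By Khintchine's inequality, the spaces $\ell_t^N$ with $2\le t\le4$ have type $2$ with a common constant. This constant is preserved by each of the operations in Lemma~\ref{LemConvex} (2), so $X$ has type $2$.
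\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain} {\rm (2)}]
We have $\vp(T)=1$, and Proposition~\ref{PropBounded} gives $\|\vp\|\le3$.

The projections $\Pi_n$ tend to $0$ pointwise, hence uniformly on compact sets. If $K$ is compact, then $\|\Pi_nK\|\to0$, so $\vp_n(K)\to0$ by Proposition~\ref{PropBounded}.

If $A^m=0$, then Proposition~\ref{PropPower} gives $|\vp_n(A)|\le\eta_n\|A\|$ as soon as $m_n\ge m$. Hence $\vp(A)=0$.

It remains to show that $\vp$ is a trace. For $A,B\in\B(X)$, Lemma~\ref{LemRest} and \eqref{EqPJ} give
\[ \big|\tau(PABJ)-\tau\big((PAJ)(PBJ)\big)\big|=|\tau(PARBJ)|\le2\eta_n^{-1}\ep_n\|A\|\|B\|. \]
Interchanging $A$ and $B$, and using both signs, we obtain
\[ |\vp_n(AB-BA)|\le4\eta_n^{-2}\ep_n\|A\|\|B\|. \]
This tends to $0$ by (N2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain} {\rm (3)}]
Put $A=T+K$. As shown above, $\vp_n(A)\to1$. Thus $|\vp_n(A)|-\eta_n\|A\|\ge1/2$ for all large $n$. For these $n$ and $m_{n-1}<m\le m_n$, Proposition~\ref{PropPower} and \eqref{EqGamma} give
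\[ \|A^m\|^{1/m}\ge\eta_n^2/4\ge\gamma_m. \qedhere \]
\end{proof}

\section{Relation to known lifting theorems}\label{SecKnown}

\subsection{Polynomially compact operators}

We can now say exactly which part of Olsen's theorem is valid on all Banach spaces. The implication (1)$\Rightarrow$(2) below is classical; compare \cite{G}.

\begin{cor}
For a non-constant polynomial $p$, the following are equivalent.
\begin{enumerate}
\item All roots of $p$ are simple.
\item Whenever $A$ is a Banach space operator with $p(A)$ compact, there is a compact $K$ with $p(A+K)=0$.
\item Whenever $A$ is a Banach space operator with $p(A)$ compact, there is a compact $K$ such that $A+K$ is algebraic.
\end{enumerate}
\end{cor}
\begin{proof}
(1)$\Rightarrow$(2). The spectrum of $A$ is countable by the spectral mapping theorem. We may therefore choose disjoint closed discs, centred at the roots $\lambda_1,\dots,\lambda_r$ of $p$, whose boundaries avoid the spectrum. Let $h$ be equal to $\lambda_j$ inside the $j$-th disc, and to $\lambda_1$ outside all the discs. Since the roots are simple, $g(z)=(h(z)-z)/p(z)$ is holomorphic near the spectrum. Then $K=h(A)-A=p(A)g(A)$ is compact, and $p(A+K)=(p\circ h)(A)=0$.

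(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). If $\lambda$ is a multiple root, take $T$ as in Corollary~\ref{CorMain}. Then $p(T+\lambda)$ is compact, but no compact perturbation of $T+\lambda$ is algebraic.
\end{proof}

\subsection{Fredholm essential complexes}

For a Banach space $Y$, let $\widehat Y$ be the space of bounded sequences in $Y$ modulo the sequences with relatively compact range. An operator $A\colon Y\to Z$ induces $\widehat A\colon\widehat Y\to\widehat Z$, and $\widehat A=0$ if and only if $A$ is compact.

\begin{dfn}[cf.\ \cite{EP}]
A finite sequence of Banach spaces and operators is an \emph{essential complex} if the composition of any two consecutive operators is compact. It is \emph{Fredholm} if the complex obtained by applying $Y\mapsto\widehat Y$ is exact.
\end{dfn}

Put $Z=(\bigoplus_nE_n^+)_{\ell_2}$, and define
\[ S=\bigoplus_n2\eta_nJ_n^+\colon Z\to X,\qquad Q=\bigoplus_nP_n^+\colon X\to Z. \]
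Both operators have norm at most $2$ by \eqref{EqPJ}.

\begin{lem}\label{LemExact}
The following hold.
\begin{enumerate}
\item $S$ is bounded below, and $Q$ is surjective.
\item For every $\xi\in X_n$, there is $x\in E_n^+$ such that
\[ \|x\|\le16\|\xi\|,\qquad\|\xi-Sx\|\le\|Q\xi\|+16\eta_n\|\xi\|. \]
\end{enumerate}
\end{lem}
\begin{proof}
We use that $|z\pm\eta|\ge1/2$ on the unit circle.

(1) Let $x\in E_n^+$, and suppose $[f]=Sx=(2\eta x,0)$. Then $f=(z+\eta)g$ for some $g\in\F_n$ with $g(\eta)=x$. By Lemma~\ref{LemInterp} (2), we have $\|x\|\le2\|g\|\le4\|f\|$. Hence $\|x\|\le4\|Sx\|$. By Lemma~\ref{LemInterp} (1), every $x\in E_n^+$ has a preimage under $Q$ in $X_n$ of norm at most $\|x\|$. Both estimates are uniform in $n$, so they pass to the $\ell_2$-sums.

(2) Choose $f$ with $[f]=\xi$ and $\|f\|\le2\|\xi\|$. By Lemma~\ref{LemInterp} (1), there is $f_0$ with $f_0(\eta)=f(\eta)$ and $\|f_0\|=\|Q\xi\|\le2\|\xi\|$. Write $f-f_0=(z-\eta)g$, so that $\|g\|\le8\|\xi\|$. Put $x=g(\eta)$. Then $\|x\|\le16\|\xi\|$ and $Sx=[(z+\eta)g]$. Therefore $\xi-Sx=[f_0-2\eta g]$, which gives the required estimate.
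\end{proof}

\begin{prop}\label{PropComplex}
The sequence
\[ 0\longrightarrow Z\overset{S}{\longrightarrow}X\overset{Q}{\longrightarrow}Z\longrightarrow0 \]
is a Fredholm essential complex. There are no compact perturbations $S'$ of $S$ and $Q'$ of $Q$ with $Q'S'=0$.
\end{prop}
\begin{proof}
The operator $QS=\bigoplus_n2\eta_n\,\id_{E_n^+}$ is compact. By Lemma~\ref{LemExact} (1), $\widehat S$ is injective and $\widehat Q$ is surjective.

To prove exactness in the middle, let $(\xi_k)$ be a bounded sequence in $X$ such that $(Q\xi_k)$ has relatively compact range. Apply Lemma~\ref{LemExact} (2) to each coordinate of each $\xi_k$. This gives a bounded sequence $(x_k)$ in $Z$ such that
\[ \|\Pi_{>n}(\xi_k-Sx_k)\|\le\|Q\Pi_{>n}\xi_k\|+16\eta_{n+1}\|\xi_k\| \]
for all $n$ and $k$. The vector $Q\Pi_{>n}\xi_k$ is the tail of $Q\xi_k$ in $Z$. By relative compactness, the right-hand side tends to $0$ as $n\to\infty$, uniformly in $k$. Since the $X_n$ are finite-dimensional, the bounded sequence $(\xi_k-Sx_k)$ has relatively compact range. Thus the class of $(\xi_k)$ lies in the image of $\widehat S$.

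For the last assertion, observe that $SQ=T+\bigoplus_n\eta_n\,\id_{X_n}$. Hence $S'Q'$ is a compact perturbation of $T$, and $\vp(S'Q')=1$. If $Q'S'=0$, then $(S'Q')^2=0$, contrary to Theorem~\ref{ThmMain} (2).
\end{proof}

\subsection{Riesz operators}

\begin{rem}
The operator $T$ is a Riesz operator, since its square is compact. By Theorem~\ref{ThmMain} (3), in any decomposition $T=A+K$ with $A$ quasinilpotent and $K$ compact, the sequence $\|A^m\|^{1/m}$ eventually dominates the prescribed sequence $\gamma_m$. Thus there is no universal rate of quasinilpotence in West's decomposition, even for operators with compact square on uniformly convex spaces.

This does not exclude the existence of such a decomposition, because Proposition~\ref{PropPower} controls only finitely many powers for each $n$. Our argument also depends on the different exponents in the summands of $X$, and does not decide whether Olsen's theorem holds on $\ell_p$ or $L_p$ for a fixed $p\ne2$.
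\end{rem}

\begin{thebibliography}{CCRSW}

\bibitem[AP]{AP} C. A. Akemann and G. K. Pedersen, \emph{Ideal perturbations of elements in $C^*$-algebras}, Math. Scand. \textbf{41} (1977), 117--139.

\bibitem[AV]{AV} C.-G. Ambrozie and F.-H. Vasilescu, \emph{Banach space complexes}, Kluwer, Dordrecht, 1995.

\bibitem[B]{B} B. A. Barnes, \emph{Algebraic elements of a Banach algebra modulo an ideal}, Pacific J. Math. \textbf{117} (1985), 219--231.

\bibitem[C]{C} J. A. Clarkson, \emph{Uniformly convex spaces}, Trans. Amer. Math. Soc. \textbf{40} (1936), 396--414.

\bibitem[CCRSW]{CCRSW} R. R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher and G. Weiss, \emph{A theory of complex interpolation for families of Banach spaces}, Adv. Math. \textbf{43} (1982), 203--229.

\bibitem[DH]{DH} K. R. Davidson and D. A. Herrero, \emph{Decomposition of Banach space operators}, Indiana Univ. Math. J. \textbf{35} (1986), 333--343.

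\bibitem[EP]{EP} J. Eschmeier and M. Putinar, \emph{Spectral decompositions and analytic sheaves}, Oxford University Press, 1996.

\bibitem[F]{F} T. Figiel, \emph{An example of infinite dimensional reflexive Banach space non-isomorphic to its Cartesian square}, Studia Math. \textbf{42} (1972), 295--306.

\bibitem[G]{G} F. Gilfeather, \emph{The structure and asymptotic behavior of polynomially compact operators}, Proc. Amer. Math. Soc. \textbf{25} (1970), 127--134.

\bibitem[KO]{KO} N. J. Kalton and M. I. Ostrovskii, \emph{Distances between Banach spaces}, Forum Math. \textbf{11} (1999), 17--48.

\bibitem[KP]{KP} N. J. Kalton and N. T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. \textbf{255} (1979), 1--30.

\bibitem[M]{M} P. Mankiewicz, \emph{A superreflexive Banach space $X$ with $L(X)$ admitting a homomorphism onto the Banach algebra $C(\beta\mathbb N)$}, Israel J. Math. \textbf{65} (1989), 1--16.

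\bibitem[O]{O} C. L. Olsen, \emph{A structure theorem for polynomially compact operators}, Amer. J. Math. \textbf{93} (1971), 686--698.

\bibitem[OP]{OP} C. L. Olsen and G. K. Pedersen, \emph{Corona $C^*$-algebras and their applications to lifting problems}, Math. Scand. \textbf{64} (1989), 63--86.

\bibitem[RW]{RW} R. Rochberg and G. Weiss, \emph{Derivatives of analytic families of Banach spaces}, Ann. of Math. (2) \textbf{118} (1983), 315--347.

\bibitem[S]{S} S. J. Szarek, \emph{A superreflexive Banach space which does not admit complex structure}, Proc. Amer. Math. Soc. \textbf{97} (1986), 437--444.

\bibitem[T]{T} N. Tarkhanov, \emph{Euler characteristic of Fredholm quasicomplexes}, Funct. Anal. Appl. \textbf{41} (2007), 318--322.

\bibitem[W]{W} T. T. West, \emph{The decomposition of Riesz operators}, Proc. London Math. Soc. (3) \textbf{16} (1966), 737--752.

\end{thebibliography}

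\end{document}
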